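\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\lowerpi}{\underline{\pi}}
\newcommand{\upperpi}{\overline{\pi}}

\title{Pointwise Minima, $B$-Pseudonorms and Tropical Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Luo proved that a compact tropically convex set of bounded continuous functions modulo constants has a unique point nearest to a given point, simultaneously for all $B^p$-pseudonorms with $1\leq p<\infty$. We give a short and self-contained proof of the whole theorem, including its assertions about the tropical norm and about the coincidence of lower and upper projections. The analysis of pseudonorms along tropical paths is replaced by taking the pointwise minimum of two functions. The same step shows that Luo's conjectured extension from compact sets to closed sets holds exactly when the underlying space is finite.
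\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simple proof of the main theorem on tropical projections in \cite{Luo18}. Three lines of earlier work lie behind it:

\begin{enumerate}
\item \emph{Reduced divisors and $B$-pseudonorms.} Baker and Shokrieh \cite{BS13} described reduced divisors on a graph as minimizers of a potential-theoretic function. Luo turned this description into a projection onto compact tropically convex sets, first on metric graphs \cite{Luo13} and then in spaces of bounded continuous functions \cite{Luo18}. Both proofs follow the objective along a tropical path. They split into two cases, according to whether two sets of (approximate) minimum points meet, and establish global growth in one case and initial decay in the other.

\item \emph{Projectors on idempotent semimodules.} For a subsemimodule stable under arbitrary suprema, Cohen, Gaubert and Quadrat \cite{CGQ04} project a point to the greatest element below it, and show that this is a best approximation in Hilbert's projective metric. Finite-dimensional treatments include \cite{DS04,JSY07,AGNS11}. The work closest to ours is that of Com\u{a}neci \cite[Sections~4 and~6]{Com23}. He views the $B$-pseudonorms on $\R^n/\R\mathbf{1}$ as increasing functions of a normalized representative, and uses this projector to treat distances to closed tropically convex sets. The order-theoretic description of the projection, and its use for such objectives in finite dimension, are due to these authors.

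\item \emph{Least elements in mathematical programming.} In a set of vectors closed under coordinatewise minima, a minimizer of a strictly increasing objective is the least element. This is a standard device of least-element theory; see \cite{CV72} and \cite[Section~3.11]{CPS92}. We borrow it here.
\end{enumerate}

Write $\TP(X)$ for the bounded continuous real functions on a space $X$ modulo constants, with the norm $\Vert[f]\Vert=\sup(f)-\inf(f)$. Each class $\alpha$ has one representative $\underline{\alpha}$ with infimum $0$ and one representative $\overline{\alpha}$ with supremum $0$. Their $L^p$-norms with respect to a suitable finite measure are the $B$-pseudonorms $\llfloor\alpha\rrfloor_p$ and $\llceil\alpha\rrceil_p$.

\medskip
(\textbf{A Summary of Theorem~\ref{T:main}})
Let $T\subseteq\TP(X)$ be nonempty, compact and lower tropically convex, and let $\gamma\in\TP(X)$. The functions $\alpha\mapsto\llfloor\alpha-\gamma\rrfloor_p$ on $T$, for $1\leq p<\infty$, all have the same unique minimizer. It lies in the set $M$ of points of $T$ nearest to $\gamma$ in norm, and $M$ is compact and lower tropically convex. The analogous upper statement holds. When $T$ is convex in both senses, the two minimizers agree exactly when $M$ is a single point.
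\medskip

The idea takes three sentences. For $\gamma=[0]$, choose $\alpha_0\in T$ minimizing the integral of $\underline{\alpha_0}$. For any $\alpha\in T$, the function $\min(\underline{\alpha_0},\underline{\alpha})$ has infimum $0$ and represents a point of $T$, so minimality forces $\underline{\alpha_0}\leq\underline{\alpha}$. This one inequality settles every exponent $p$ and the tropical norm at once.

Compared with \cite{Luo18}, the proof needs no case distinction, no sets of approximate minimum points and no monotonicity along paths. Compared with the projector approach, it needs no infimum of an infinite family. To apply \cite{CGQ04} one would pass to a complete semimodule and then prove that such an infimum is continuous and still represents a point of $T$. Here the least element is produced by the minimization that the theorem already asks for. Two further results come from the same step:

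\begin{enumerate}
\item We recover Luo's additive criterion for tropical projections and their independence of the measure (Corollary~\ref{C:criteria}).
\item A remark following \cite[Theorem~4.6]{Luo18} conjectures that $T$ need only be closed. We show that for every infinite locally compact Hausdorff space $X$, even the existence of the projection can then fail (Theorem~\ref{T:closed}).
\end{enumerate}

Section~\ref{S:prelim} sets up the definitions, Section~\ref{S:proj} proves the main theorem, and Section~\ref{S:closed} deals with closed sets. The four elementary lemmas below all have counterparts in \cite{Luo18}. We prove them directly, so that no proof here depends on a result from the references.

\section{Preliminaries on Tropical Projective Spaces}\label{S:prelim}

\subsection{Normalized Representatives}
Let $X$ be a nonempty topological space, and give the space $BC(X)$ of bounded continuous functions $X\to\R$ the uniform norm $\Vert\cdot\Vert_\infty$. Inequalities between functions, and the operations $\min(f,g)$ and $\max(f,g)$, are pointwise.

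\begin{definition}
The \emph{tropical projective space} $\TP(X)$ is the quotient of the vector space $BC(X)$ by the constants, with the \emph{tropical norm} $\Vert[f]\Vert:=\sup(f)-\inf(f)$. For $\alpha=[f]$, put $\underline{\alpha}:=f-\inf(f)$ and $\overline{\alpha}:=f-\sup(f)$.
\end{definition}

Directly from the definition,
\begin{equation}\label{E:normal}
\Vert\alpha\Vert=\sup(\underline{\alpha}),\qquad
\underline{\alpha}=\overline{\alpha}+\Vert\alpha\Vert,\qquad
\underline{-\alpha}=-\overline{\alpha}.
\end{equation}

\begin{lemma}\label{L:Lip}
For all $\alpha,\beta\in\TP(X)$, we have $\Vert\underline{\alpha}-\underline{\beta}\Vert_\infty\leq\Vert\alpha-\beta\Vert$.
\end{lemma}
\begin{proof}
Since $\underline{\alpha}$ and $\underline{\beta}$ have the same infimum, their difference $h$ satisfies $\inf(h)\leq0\leq\sup(h)$. Hence $|h|\leq\sup(h)-\inf(h)=\Vert\alpha-\beta\Vert$.
\end{proof}

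\subsection{Tropical Convexity}
We start from the definition used in \cite{Luo18} and put it in its usual algebraic form.

\begin{definition}
Let $\alpha=[f]$ and $\beta$ be in $\TP(X)$, and put $d=\Vert\beta-\alpha\Vert$. The \emph{lower} and \emph{upper tropical segments} from $\alpha$ to $\beta$ are respectively
\[
\{[f+\min(t,\underline{\beta-\alpha})]\mid 0\leq t\leq d\}
\quad\text{and}\quad
\{[f+\max(-t,\overline{\beta-\alpha})]\mid 0\leq t\leq d\}.
\]
A set is \emph{lower} (respectively \emph{upper}) \emph{tropically convex} if it contains the lower (respectively upper) segment between any two of its points.
\end{definition}

\begin{lemma}\label{L:convex}
A set $T\subseteq\TP(X)$ is lower (respectively upper) tropically convex if and only if $[\min(f,g)]\in T$ (respectively $[\max(f,g)]\in T$) for all $f,g\in BC(X)$ with $[f],[g]\in T$.
\end{lemma}
\begin{proof}
Both formulas in the definition give $\alpha$ for $t\leq0$ and $\beta$ for $t\geq d$, so we may let $t$ run over $\R$. If $\beta=[g]$, then
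\begin{align*}
f+\min(t,\underline{\beta-\alpha})&=\min(f+t,\ g-\inf(g-f)),\\
f+\max(-t,\overline{\beta-\alpha})&=\max(f-t,\ g-\sup(g-f)).
\end{align*}
Modulo constants, these run over all minima, respectively all maxima, of a representative of $\alpha$ and a representative of $\beta$.
\end{proof}

In particular, translations and intersections preserve each kind of convexity, while $T\mapsto-T$ exchanges the two kinds.

\begin{lemma}\label{L:ball}
The ball $\Ball(r):=\{\alpha\in\TP(X)\mid\Vert\alpha\Vert\leq r\}$ is lower and upper tropically convex.
\end{lemma}
\begin{proof}
We have $[f]\in\Ball(r)$ exactly when $f(x)\leq f(y)+r$ for all $x,y\in X$. These inequalities pass from $f$ and $g$ to $\min(f,g)$ and $\max(f,g)$.
\end{proof}

\section{$B$-Pseudonorms and the Projection Theorem}\label{S:proj}

\subsection{The $B$-Pseudonorms}
From now on, $\mu$ is a Borel measure on $X$ with $0<\mu(X)<\infty$ such that
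\begin{equation}\tag{N}\label{E:null}
\text{every $f\in BC(X)$ that equals a constant almost everywhere is constant.}
\end{equation}
These are the standing hypotheses on $\mu$ in \cite{Luo18}, where \eqref{E:null} is expressed by calling $\mathcal{N}(X,\mu)$ trivial. That paper also takes $X$ to be locally compact Hausdorff, which we need only in Section~\ref{S:closed}.

\begin{definition}
For $1\leq p<\infty$, the \emph{$B^p$-pseudonorms} of $\alpha\in\TP(X)$ are $\llfloor\alpha\rrfloor_p:=\Vert\underline{\alpha}\Vert_p$ and $\llceil\alpha\rrceil_p:=\Vert\overline{\alpha}\Vert_p=\llfloor-\alpha\rrfloor_p$, where $\Vert\cdot\Vert_p$ is the norm of $L^p(\mu)$.
\end{definition}

\begin{lemma}\label{L:strict}
Let $f,g\in BC(X)$ and $1\leq p<\infty$. If $0\leq f\leq g$ and $f\neq g$, then $\Vert f\Vert_p<\Vert g\Vert_p$.
\end{lemma}
\begin{proof}
Otherwise the nonnegative function $g^p-f^p\in BC(X)$ has integral $0$, and so vanishes almost everywhere. By \eqref{E:null} and $\mu(X)>0$ it vanishes everywhere, contrary to $f\neq g$.
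\end{proof}

\subsection{The Main Theorem}

\begin{theorem}[{\cite[Theorem~4.6]{Luo18}}]\label{T:main}
Let $T\subseteq\TP(X)$ be nonempty and compact, let $\gamma\in\TP(X)$, and let $M$ be the set of minimizers of $\alpha\mapsto\Vert\alpha-\gamma\Vert$ on $T$.
\begin{enumerate}
\item If $T$ is lower tropically convex, there is a point $\lowerpi_T(\gamma)\in T$ which, for every $p\in[1,\infty)$, is the only minimizer of $\alpha\mapsto\llfloor\alpha-\gamma\rrfloor_p$ on $T$. The set $M$ is compact, is lower tropically convex and contains $\lowerpi_T(\gamma)$.
\item If $T$ is upper tropically convex, there is a point $\upperpi_T(\gamma)\in T$ which, for every $p\in[1,\infty)$, is the only minimizer of $\alpha\mapsto\llceil\alpha-\gamma\rrceil_p$ on $T$. The set $M$ is compact, is upper tropically convex and contains $\upperpi_T(\gamma)$.
\item If $T$ is lower and upper tropically convex, then so is $M$. In this case $\lowerpi_T(\gamma)=\upperpi_T(\gamma)$ if and only if $M$ is a single point, and then $M=\{\lowerpi_T(\gamma)\}=\{\upperpi_T(\gamma)\}$.
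\end{enumerate}
\end{theorem}

\begin{proof}
After a translation, $\gamma=[0]$. Put $r=\min_{\alpha\in T}\Vert\alpha\Vert$. Then $M=T\cap\Ball(r)$ is compact, and by Lemma~\ref{L:ball} it has each kind of convexity that $T$ has.
\begin{enumerate}
\item By Lemma~\ref{L:Lip} and $\mu(X)<\infty$, the function $\llfloor\cdot\rrfloor_1$ is continuous, so it has a minimizer $\alpha_0$ on $T$. Proposition~\ref{P:least} below gives
\[
\underline{\alpha_0}\leq\underline{\alpha}\qquad\text{for all }\alpha\in T.
\]
By Lemma~\ref{L:strict}, $\llfloor\alpha_0\rrfloor_p<\llfloor\alpha\rrfloor_p$ for every $p\in[1,\infty)$ and every $\alpha\in T\setminus\{\alpha_0\}$. Taking suprema instead gives $\Vert\alpha_0\Vert\leq\Vert\alpha\Vert$, so $\alpha_0\in M$. Set $\lowerpi_T(\gamma)=\alpha_0$.

\item Apply (1) to $-T$, call the resulting point $-\alpha_1$, and set $\upperpi_T(\gamma)=\alpha_1$. This point has the required properties because $\llceil\alpha\rrceil_p=\llfloor-\alpha\rrfloor_p$ and $\Vert\alpha\Vert=\Vert-\alpha\Vert$. By \eqref{E:normal}, the inequality displayed above becomes $\overline{\alpha}\leq\overline{\alpha_1}$ for all $\alpha\in T$.

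\item Every $\alpha\in M$ has norm $r$, as does $\alpha_1$. Hence
\[
\underline{\alpha_0}\ \leq\ \underline{\alpha}\ =\ \overline{\alpha}+r\ \leq\ \overline{\alpha_1}+r\ =\ \underline{\alpha_1}.
\]
So $\alpha_0=\alpha_1$ forces $M=\{\alpha_0\}$. The converse holds because $\alpha_0,\alpha_1\in M$.\qedhere
\end{enumerate}
\end{proof}

\begin{proposition}\label{P:least}
Let $T\subseteq\TP(X)$ be lower tropically convex, and suppose that $\alpha_0\in T$ minimizes $\llfloor\cdot\rrfloor_p$ on $T$ for some $p\in[1,\infty)$. Then $\underline{\alpha_0}\leq\underline{\alpha}$ for all $\alpha\in T$.
\end{proposition}
\begin{proof}
Put $h=\min(\underline{\alpha_0},\underline{\alpha})$. Then $\inf(h)=0$, and $[h]\in T$ by Lemma~\ref{L:convex}. Thus $\Vert h\Vert_p=\llfloor[h]\rrfloor_p\geq\Vert\underline{\alpha_0}\Vert_p$. Since $0\leq h\leq\underline{\alpha_0}$, Lemma~\ref{L:strict} gives $\underline{\alpha_0}=h\leq\underline{\alpha}$.
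\end{proof}

This completes the proof of Theorem~\ref{T:main}. The points $\lowerpi_T(\gamma)$ and $\upperpi_T(\gamma)$ are the \emph{lower} and \emph{upper tropical projections} of $\gamma$ to $T$.

\subsection{Criteria for Tropical Projections}
Many applications in \cite{Luo18} use the projection through the identity in (4) below, which is part of \cite[Corollary~4.8]{Luo18}. We state the lower version; negation gives the upper one.

\begin{corollary}\label{C:criteria}
Let $T\subseteq\TP(X)$ be lower tropically convex, compact or not. For $\gamma\in\TP(X)$ and $\alpha_0\in T$, these conditions are equivalent:
\begin{enumerate}
\item $\alpha_0$ minimizes $\alpha\mapsto\llfloor\alpha-\gamma\rrfloor_p$ on $T$ for some $p\in[1,\infty)$;
\item $\alpha_0$ is the only such minimizer for every $p\in[1,\infty)$;
\item $\underline{\alpha_0-\gamma}\leq\underline{\alpha-\gamma}$ for all $\alpha\in T$;
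\item $\llfloor\alpha-\gamma\rrfloor_1=\llfloor\alpha-\alpha_0\rrfloor_1+\llfloor\alpha_0-\gamma\rrfloor_1$ for all $\alpha\in T$.
\end{enumerate}
In particular, by (3), the projection does not depend on $\mu$.
\end{corollary}
\begin{proof}
Assume $\gamma=[0]$. Proposition~\ref{P:least} and Lemma~\ref{L:strict} give (1)$\Rightarrow$(3)$\Rightarrow$(2), and each of (2) and (4) clearly implies (1). Under (3), we have $0\leq\underline{\alpha}-\underline{\alpha_0}\leq\underline{\alpha}$. So $\underline{\alpha}-\underline{\alpha_0}$ has infimum $0$ and equals $\underline{\alpha-\alpha_0}$. Integrating gives (4).
\end{proof}

\begin{remark}
Let $\gamma=[g]$. Condition (3) says that $g+\underline{\alpha_0-\gamma}$ is the least function $f\geq g$ with $[f]\in T$. Thus Luo's projection is given by the min-plus form of the projector formula of \cite{CGQ04}.
\end{remark}

\section{Closed Tropical Convex Sets}\label{S:closed}

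Proposition~\ref{P:least} does not assume compactness, so it can also be used to show that a minimizer does not exist. This decides the conjecture mentioned in the introduction.

\begin{theorem}\label{T:closed}
Suppose that $X$ is locally compact Hausdorff.
\begin{enumerate}
\item If $X$ is finite, Theorem~\ref{T:main} holds for all nonempty closed sets $T$.
\item If $X$ is infinite, there is a nonempty closed bounded set $T\subseteq\TP(X)$, both lower and upper tropically convex, on which $\llfloor\cdot\rrfloor_p$ has no minimizer for any $p\in[1,\infty)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), $X$ is discrete, and Lemma~\ref{L:strict} applied to indicator functions shows that $c:=\min_{x\in X}\mu(\{x\})$ is positive. We have $\llfloor\alpha\rrfloor_1\geq c\Vert\alpha\Vert$, and $\TP(X)$ is finite-dimensional. So $\Vert\cdot\Vert$ and $\llfloor\cdot\rrfloor_1$ have compact sublevel sets on any closed set. This is all the compactness that the proof of Theorem~\ref{T:main} uses.

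For (2), we first find pairwise disjoint nonempty open sets $U_0,U_1,\dots$ in $X$. Any infinite open set $V$ contains two disjoint nonempty open sets $A$ and $B$. Put $U=A$ if $B$ is infinite, and $U=B$ otherwise. In both cases, removing the closure of $U$ from $V$ leaves an infinite open set. Starting with $V=X$ and iterating gives the sets $U_n$.

Choose $x_n\in U_n$. By Urysohn's lemma there are continuous functions $\varphi_n:X\to[0,1]$ with $\varphi_n(x_n)=1$ and $\varphi_n=0$ outside $U_n$. Let
\[
T=\Big\{[f]\in\Ball(1)\ \Big|\ \lim_{n\to\infty}f(x_n)=f(x_0)+1\Big\}.
\]
The limit condition is preserved by adding constants, by uniform limits, and by minima and maxima of two functions. By Lemmas~\ref{L:Lip}, \ref{L:convex} and~\ref{L:ball}, the bounded set $T$ is therefore closed and convex in both senses.

For $m\geq1$, the function $f_m=1-\varphi_0-\varphi_m$ takes values in $[0,1]$. It vanishes at $x_0$ and $x_m$, and equals $1$ at every other $x_n$. Hence $[f_m]\in T$ and $\inf(f_m)=0$. If $\alpha_0$ minimized $\llfloor\cdot\rrfloor_p$ on $T$, Proposition~\ref{P:least} would give $0\leq\underline{\alpha_0}\leq f_m$ for all $m\geq1$. Then $\underline{\alpha_0}(x_n)=0$ for all $n\geq0$, contradicting $\alpha_0\in T$.
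\end{proof}

\begin{thebibliography}{AGNS11}

\bibitem[AGNS11]{AGNS11}
Marianne Akian, St\'ephane Gaubert, Viorel Ni\c{t}ic\u{a}, and Ivan Singer.
\newblock Best approximation in max-plus semimodules.
\newblock {\em Linear Algebra Appl.}, 435:3261--3296, 2011. arXiv:1012.5492.

\bibitem[BS13]{BS13}
Matthew Baker and Farbod Shokrieh.
\newblock Chip-firing games, potential theory on graphs, and spanning trees.
\newblock {\em J. Combin. Theory Ser. A}, 120(1):164--182, 2013.

\bibitem[CGQ04]{CGQ04}
Guy Cohen, St\'ephane Gaubert, and Jean-Pierre Quadrat.
\newblock Duality and separation theorems in idempotent semimodules.
\newblock {\em Linear Algebra Appl.}, 379:395--422, 2004. arXiv:math/0212294.

\bibitem[Com23]{Com23}
Andrei Com\u{a}neci.
\newblock Tropical convexity in location problems.
\newblock arXiv:2307.04465, 2023.

\bibitem[CPS92]{CPS92}
Richard~W. Cottle, Jong-Shi Pang, and Richard~E. Stone.
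\newblock {\em The Linear Complementarity Problem}.
\newblock Academic Press, 1992.

\bibitem[CV72]{CV72}
Richard~W. Cottle and Arthur~F. Veinott, Jr.
\newblock Polyhedral sets having a least element.
\newblock {\em Math. Programming}, 3:238--249, 1972.

\bibitem[DS04]{DS04}
Mike Develin and Bernd Sturmfels.
\newblock Tropical convexity.
\newblock {\em Doc. Math.}, 9:1--27, 2004.

\bibitem[JSY07]{JSY07}
Michael Joswig, Bernd Sturmfels, and Josephine Yu.
\newblock Affine buildings and tropical convexity.
\newblock arXiv:0706.1918, 2007.

\bibitem[Luo13]{Luo13}
Ye~Luo.
\newblock Tropical convexity and canonical projections.
\newblock arXiv:1304.7963, 2013.

\bibitem[Luo18]{Luo18}
Ye~Luo.
\newblock Idempotent analysis, tropical convexity and reduced divisors.
\newblock arXiv:1808.01987, 2018.

\end{thebibliography}

\end{document}
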